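\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hk}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Asymmetric true complexity and averages along cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi_1,\dots,\phi_k$ be pairwise independent linear forms over $\F_p$, with $p\geq k-1$. We prove the inequality
$$\Big|\E_x\prod_{j=1}^k f_j(\phi_j(x))\Big|\leq \|f_1\|_{U^{s+1}}^{c}$$
for functions on $\F_p^n$ bounded by one, whenever $\phi_1^{\otimes(s+1)}$ is not in the span of the other $\phi_j^{\otimes(s+1)}$. F.~Manners conjectured this inequality for every prime $p$. We also show that it can fail when $p$ is small.
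\end{abstract}
\maketitle

\section{Introduction}

In \cite{GW1}, W.~T.~Gowers and J.~Wolf asked for the least Gowers norm that controls the averages
$$\Lambda(f_1,\dots,f_k)=\E_{x\in G^d}\prod_{j=1}^k f_j(\phi_j(x)).$$
Here $G=\F_p^n$, the functions $f_j:G\to\mathbb C$ are \emph{$1$-bounded} ($|f_j|\leq 1$), and $\phi_j(x)=\sum_{l=1}^d c_{jl}x_l$ with integers $|c_{jl}|\leq L$. We call $\Phi=(\phi_1,\dots,\phi_k)$ a \emph{system} if $k\geq2$ and the forms are pairwise linearly independent over $\F_p$. Let $s(\Phi,i)$ be the largest $t\geq0$ such that
$$\phi_i^{\otimes t}\in\operatorname{span}\{\phi_j^{\otimes t}:j\neq i\},$$
and let $s(\Phi)=\max_i s(\Phi,i)$. Thus $t>s(\Phi,i)$ exactly when some homogeneous polynomial of degree $t$ vanishes at all the $\phi_j$, $j\ne i$, and not at $\phi_i$. In particular $s(\Phi)\leq k-2$.

Gowers and Wolf conjectured that the norm $U^{s(\Phi)+1}$ controls $\Lambda$. For fixed $p$ this was proved in \cite{GW2} when $p$ is not too small, and by H.~Hatami, P.~Hatami and S.~Lovett \cite{HHL} in general. For $n=1$ and large $p$ it is due to B.~Green and T.~Tao \cite{GT} and D.~Altman \cite{Altman}. These proofs use inverse theorems for the Gowers norms and do not give polynomial bounds. In \cite{Manners}, F.~Manners obtained the polynomial bound $|\Lambda|\leq\|f_i\|_{U^{s(\Phi)+1}}^c$.

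The number $s(\Phi,i)$ can be much smaller than $s(\Phi)$, and Manners conjectured \cite[Conjecture 1.1.7]{Manners} the asymmetric inequality
\begin{equation}\label{conj}
|\Lambda(f_1,\dots,f_k)|\leq\|f_i\|_{U^{s(\Phi,i)+1}}^{c}.
\end{equation}
He proved it when $s(\Phi)\leq s(\Phi,i)+1$ \cite[Theorem 1.1.8]{Manners}. As a simple open case he gave
\begin{equation}\label{nine}
\Big|\E_{x,y,z\in G}\,f_1(y+z)\prod_{r=0}^{7}f_{r+2}(rx+r^2y+z)\Big|\leq\|f_1\|_{U^2}^{c}.
\end{equation}
A qualitative form of \eqref{conj} was proved by H.~Hatami and S.~Lovett \cite{HL} for fixed $p$ that is not too small. For $n=1$ and large $p$, even the qualitative form is listed as open in \cite{Manners}.

Our aim is to decide when \eqref{conj} holds. We may take $i=1$.

\begin{theorem}
Let $\Phi$ be a system, and let $s$ be an integer with $s\geq s(\Phi,1)$ and $s>s(\Phi)-p$. There is $c>0$, depending only on $k$, $d$ and $L$, such that
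$$|\Lambda(f_1,\dots,f_k)|\leq\|f_1\|_{U^{s+1}}^{c}$$
for all $n\geq 1$ and all $1$-bounded functions $f_j$ on $\F_p^n$. In particular \eqref{conj} holds if $s(\Phi)-s(\Phi,i)<p$, and so it holds for every system when $p\geq k-1$.
\end{theorem}

For example \eqref{nine} holds for all $p\geq11$ with an absolute constant $c$. Since $c$ does not depend on $p$, the theorem passes to the integers and to ergodic averages. We write $\hk{\cdot}_{s+1}$ for the seminorms of B.~Host and B.~Kra \cite{HK}.

\begin{theorem}
Let $\phi_1,\dots,\phi_k$ be pairwise independent forms with nonnegative integer coefficients, and let $s\geq\max(1,s(\Phi,1))$, the spans being taken over $\mathbb Q$. There are $C,c>0$ with the following property. Let $T_1,\dots,T_k$ be invertible measure preserving transformations of a Lebesgue probability space, not necessarily commuting, with $T_1$ ergodic. If the $f_j$ are measurable and $1$-bounded, then for a.e.\ $x$
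$$\limsup_N\Big|\frac1{N^d}\sum_{m\in[1,N]^d}\prod_{j=1}^kf_j(T_j^{\phi_j(m)}x)\Big|\leq C\,\hk{f_1}_{s+1,T_1}^{c}.$$
\end{theorem}

The condition $s(\Phi)-s(\Phi,i)<p$ in Theorem 1 is sharp for every prime.

\begin{theorem}
For every prime $p$ there is a system with $s(\Phi,1)=1$ and $s(\Phi)=p+1$ such that, for every $n\geq 1$, there are functions $f_j$ of modulus one on $\F_p^{2n}$ with
$$\Lambda(f_1,\dots,f_k)=1\qquad\text{and}\qquad\|f_1\|_{U^2}=p^{-n/2}.$$
\end{theorem}

So without a condition on $p$ the conjecture is false, even qualitatively. The tensor criterion for a single index is asserted in all characteristics in \cite[\S1.1]{Manners} and, as we recall, in \cite{HHL}. Theorem 3 shows that this needs a restriction, but it does not affect the symmetric theorems of those papers. Remark 2 gives an example for $p=2$ that can be checked by hand. Manners also conjectured that \eqref{conj} has a proof using only the Cauchy--Schwarz inequality. We do not settle that question.

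The method comes from I.~Assani's proof \cite{Assani} of the pointwise convergence of averages along cubes. He cuts a cube into two opposite faces and applies Parseval's identity in the variable that joins them. This bounds the average by a supremum of exponential sums over one face. We take the same step and keep the frequency at which the supremum is attained. One face contains $f_1$ and the other does not. We show that a frequency shared by two such faces is degenerate, and this lowers the dimension of the cube by one.

Several other ideas are borrowed. The additive structure of the frequencies is found as in Gowers' paper \cite{Gowers}. Frequencies of low rank, and the replacement of a function by a dual function, belong to the degree lowering method of S.~Peluse and S.~Prendiville \cite{PP}; the second device is also used in \cite{Manners}. Dilations were used on the true complexity problem, in a different way, in \cite{Altman}. We use no inverse theorem for higher Gowers norms and no result of \cite{Manners}.

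\section{Proofs}

Until the end of Section 2.5 we fix $0<\delta\leq1/2$. A number is \emph{large} if its modulus is at least $\delta^C$, and a subset of a finite set is large if its density is. The constant $C$ may grow at each step. In the conclusion of a lemma it depends only on $k$, $d$, $L$ and the constants in the hypotheses. The lemmas will be used a bounded number of times, always with $r\leq2k$.

We put $V=G^d$, and $Y$ denotes either $G$ or $V$. We write $e(a)=\exp(2\pi ia/p)$, $\langle f,F\rangle=\E f\overline F$ and $\hat f(\xi)=\E_xf(x)e(-\xi\cdot x)$. The operator $\cC$ is complex conjugation. Let $\Delta_hf(x)=f(x+h)\overline{f(x)}$, and $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_r}$ for $h\in Y^r$, so that $\|f\|_{U^r}^{2^r}=\E_{x,h}\Delta_hf(x)$. The forms act on $V^r$ coordinate by coordinate. For $\xi\in G$ we put $\phi_j^*\xi=(c_{j1}\xi,\dots,c_{jd}\xi)$, so that $\phi_j^*\xi\cdot x=\xi\cdot\phi_j(x)$.

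\subsection{Cubes and Parseval's identity}

Let $g=f_1\circ\phi_1$. Let $\cP$ be the set of functions $\prod_{j\geq2}f_j'\circ\phi_j$ on $V$, with the $f'_j$ $1$-bounded. It is closed under products, translations and conjugation. We will study the quantities
$$M_r=\sup_{B_\sigma\in\cP}\ \E_{h\in V^r}\Big|\E_{x\in V}\,g(x)\prod_{\sigma\in\{0,1\}^r\setminus\{0\}}B_\sigma(x+\sigma\cdot h)\Big|^2.$$
The Gowers--Cauchy--Schwarz inequality gives
\begin{equation}\label{Mr}
M_r\leq\|g\|_{U^{r+1}}^2=\|f_1\|_{U^{r+1}}^2.
\end{equation}
If $\Lambda$ is large, we will show that $M_k,M_{k-1},\dots,M_s$ are large in turn. The first inequality of the next lemma is the step taken from \cite{Assani}. The second will rebuild a cube from its frequencies.

\begin{lemma}
If $U,U'$ are $1$-bounded on $Y$, then
\begin{equation}\label{pars1}
\E_{z}\big|\E_xU(x)\overline{U'(x+z)}\big|^2\leq\max_\xi|\widehat U(\xi)\widehat{U'}(\xi)|.
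\end{equation}
If $U_0,\dots,U_m$ are functions on $Y$ and $\eta_0+\dots+\eta_m=0$, then
\begin{equation}\label{pars2}
\E_{z_1,\dots,z_m}\Big|\E_xU_0(x)\prod_{l=1}^mU_l(x+z_l)\Big|^2\geq\prod_{l=0}^m|\widehat{U_l}(\eta_l)|^2.
\end{equation}
\end{lemma}

\begin{proof}
By Parseval's identity the left side of \eqref{pars1} is $\sum|\widehat U|^2|\widehat{U'}|^2$, and we have $\sum|\widehat U||\widehat{U'}|\leq1$. In the same way, the left side of \eqref{pars2} is the sum of the right side over all tuples $(\eta_l)$ with sum zero.
\end{proof}

Given two $r$-tuples $h^0,h^1$ and $\omega\in\{0,1\}^r$, put $h^\omega=(h_1^{\omega_1},\dots,h_r^{\omega_r})$. If each $b_i$ is $1$-bounded and independent of $h_i$, then $r$ applications of Cauchy--Schwarz give the box inequality
\begin{equation}\label{box}
\Big|\E_hK(h)\prod_{i=1}^rb_i(h)\Big|^{2^r}\leq\E_{h^0,h^1}\prod_{\omega}\cC^{|\omega|}K(h^\omega).
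\end{equation}

For $h\in Y^r$ write $\Sigma h=h_1+\dots+h_r$. A function $b(h,z)$ on $Y^r\times Y$ is \emph{split} if $b=b_0b_1\cdots b_r$, where the factors are $1$-bounded, $b_0$ is independent of $z$, and $b_i$ is independent of $h_i$ for $i\geq1$. A function on $Y^r$ with values in $G$ or $V$ has \emph{low rank} if it is a sum $\theta_1+\dots+\theta_r$ with $\theta_i$ independent of $h_i$. If $\theta:Y^r\to Y$ has low rank, then $e(\theta(h)\cdot z)$ is split.

\begin{lemma}
Let $r\geq1$, $S\subset V^r$ and $\Xi:S\to V$. Let $u$ be $1$-bounded on $V$ and let $b$ be split. Suppose that
$$\E_{h,z}1_S(h)\,u(z-\Sigma h)\,e(-\Xi(h)\cdot z)\,b(h,z)$$
is large. Then there are $h^1\in V^r$, a function $\Theta$ of low rank, and a large set of $h\in S$ for which $\Delta_{h-h^1}\cC^ru$ has a large Fourier coefficient at $\Xi(h)-\Theta(h)$. If $u=1$, then $\Xi=\Theta$ on this set.
\end{lemma}

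\begin{proof}
Extend $\Xi$ by zero. Apply \eqref{box} for each $z$, keeping $b_0$ in $K$, and average over $z$. The function $z\mapsto\prod_\omega\cC^{|\omega|}u(z-\Sigma h^\omega)$ is a translate of $\Delta_{h^0-h^1}\cC^ru$. Hence
$$\E_{h^0,h^1}1_S(h^0)\,\Big|\big(\Delta_{h^0-h^1}\cC^ru\big)^{\wedge}\Big(\sum_\omega(-1)^{|\omega|}\Xi(h^\omega)\Big)\Big|$$
is large. Fix $h^1$ so that the average over $h^0$ is large. Each term $\Xi(h^\omega)$ with $\omega\neq0$ omits a coordinate of $h^0$, so we may take $\Theta(h^0)=-\sum_{\omega\ne0}(-1)^{|\omega|}\Xi(h^\omega)$.
\end{proof}

\subsection{Dilating the frequencies}

We will have to add many relations between frequencies, and two large sets can be disjoint. The following notion avoids this difficulty. A function $\zeta$ is \emph{negligible} on $H\subset Y^r$ if there is a random function $\theta$ of low rank such that, for \emph{every} $h\in H$, the probability that $\theta(h)=\zeta(h)$ is large. We use four immediate properties.

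\begin{enumerate}
\item[(N1)] An $\F_p$-linear combination of a bounded number of functions negligible on $H$ is negligible on $H$. (Choose the $\theta$ independently.)
\item[(N2)] If $\zeta$ is negligible on $H$ and $\psi(y)=(\psi_1(y_1),\dots,\psi_r(y_r))$, then $\zeta\circ\psi$ is negligible on $\psi^{-1}(H)$.
\item[(N3)] If $\zeta$ is negligible on $H$ and $I\geq0$ is a weight on $H$, then there is $\theta$ of low rank such that $\{\zeta=\theta\}$ carries a large proportion of the weight.
\item[(N4)] Suppose that a random subset of $H$ contains each point of $H$ with large probability, and that $\zeta$ is negligible on each of its realizations, with the same $C$. Then $\zeta$ is negligible on $H$.
\end{enumerate}

For $a\in\Z^r$ and $h\in G^r$ let $ah=(a_1h_1,\dots,a_rh_r)$. A function $\xi:S\to G$ is \emph{coherent} if $S\subset G^r$ is large and, for all $w\in G^r$ and all $a$ with $|a_i|\leq k+L$, the function
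\begin{equation}\label{coh}
h\longmapsto\xi(ah+w)-a_1\cdots a_r\,\xi(h)
\end{equation}
is negligible on the set where it is defined. Translates and scalar multiples of a coherent function are coherent.

\begin{lemma}
Let $r\geq1$, let $f$ be $1$-bounded on $G$, and let $S_0\subset G^r$ be large. Suppose that $\widehat{\Delta_hf}(\xi(h))$ is large for all $h\in S_0$. Then the restriction of $\xi$ to some subset of $S_0$ is coherent.
\end{lemma}

\begin{proof}
\emph{One coordinate.} Fix $i$. By a line we mean a set on which only $y=h_i$ varies. Consider a line on which the relative density of $S_0$ is at least half the density of $S_0$. Such lines contain at least half of $S_0$. On the line we have $\Delta_hf=\Delta_yf'$ for a fixed $1$-bounded $f'$. So there is a $1$-bounded function $\beta(y)$, supported in $S_0$, for which
$$\E_{x,x'}\,\beta(x'-x)\,e(-\xi(x'-x)\cdot x)\,f'(x')\overline{f'(x)}$$
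is large. Apply \eqref{box} in $x,x'$, and put $y_{\mu\nu}=x'_\nu-x_\mu$. Adding the same element to $x_0,x_1,x_0',x_1'$ and averaging over it removes every term except those with
$$\xi(y_{00})+\xi(y_{11})=\xi(y_{01})+\xi(y_{10}).$$
Since $y_{00}+y_{11}=y_{01}+y_{10}$, the graph $\Gamma\subset G\times G$ of $\xi$ on the line has at least $\delta^C|G|^3$ additive quadruples.

By the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequality \cite[\S2.5, \S6.5]{TV}, a finite set $\Gamma$ in an abelian group with at least $|\Gamma|^3/K$ additive quadruples, $K\geq 2$, has a subset $\Gamma'$ such that
$$|\Gamma'|\geq K^{-O(1)}|\Gamma|,\qquad|m\Gamma'-m'\Gamma'|\leq K^{O(m+m')}|\Gamma'|\quad(m,m'\geq0).$$
Take such a subset of our graph. For an integer $a$ with $|a|\leq k+L$ and for $w\in G$, let $R$ be the set of $\eta$ such that $(w,\eta)=\gamma'-a\gamma$ for some $\gamma,\gamma'\in\Gamma'$. As $\Gamma'$ is a graph, the sums $(w,\eta)+\gamma$ with $\eta\in R$ and $\gamma\in\Gamma'$ are distinct. They lie in a bounded iterated sumset of $\pm\Gamma'$. Therefore $|R|\leq\delta^{-C}$.

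Keep only the points of $S_0$ that come from the sets $\Gamma'$. Choosing a random element of $R$ on each line where $R$ is nonempty gives a random function independent of $h_i$. It shows that \eqref{coh} is negligible whenever the map $h\mapsto ah+w$ changes only the $i$-th coordinate. This property passes to subsets. Repeating the construction for $i=1,\dots,r$, we get a large set $S_1$ on which it holds for every $i$.

\emph{Adjacent points.} Call $h^0$ and $h^1$ adjacent if all the $h^\omega$ lie in $S_1$. By \eqref{box} the density $\rho$ of adjacent pairs is large. Let $h^{(i)}$ have its first $i$ coordinates from $ah+w$ and the others from $h$. The function \eqref{coh} equals
$$\sum_{i=1}^ra_{i+1}\cdots a_r\big(\xi(h^{(i)})-a_i\xi(h^{(i-1)})\big).$$
By (N1) and (N2) it is negligible on the set of $h$ adjacent to $ah+w$.

\emph{All points.} Call a pair poor if its common neighbours have density less than $\rho^2/32$. Let $N$ be the set of neighbours of a random point. Then
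$$\E\big(|N|^2-16\,\#\{\text{poor pairs in }N^2\}\big)\geq\tfrac12\rho^2|G|^{2r}.$$
So for some choice $N$ has density at least $\rho/2$, and at most a sixteenth of its pairs are poor. Let $S$ consist of the points of $N$ that form a poor pair with at most a quarter of $N$. Then $|S|\geq\frac34|N|$. Given two points of $S$, at least half the points of $N$ form a poor pair with neither. Hence the two points are joined by at least $(\rho/4)(\rho^2/32)^2|G|^{3r}$ walks of length four.

Now fix $a,w$ and choose $w^1,w^2,w^3\in G^r$ at random. If $h$ and $ah+w$ are in $S$, then
$$h,\quad h+w^1,\quad h+w^2,\quad h+w^3,\quad ah+w$$
is a walk with large probability. For fixed $w^1,w^2,w^3$, apply the previous step to the four edges, with $(1,\dots,1)$ in place of $a$ for the first three. It shows that \eqref{coh} is negligible on the set of $h$ for which we have a walk. By (N4), $\xi$ is coherent on $S$.
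\end{proof}

\subsection{Functions with a prescribed frequency}

Let $\pi:Y\to G$ be the identity if $Y=G$, and $\phi_1$ if $Y=V$. For $r\geq0$, let $\cA_r$ be the class of functions $\chi$ on $Y$ such that $\chi(\Sigma h+z)$ is a convex combination of split functions on $Y^r\times Y$. Such classes appear in \cite{Zhao}. For $S\subset G^r$ and $\xi:S\to G$, a \emph{$\xi$-atom} is a function
$$\Psi(h,z)=1_S(\pi h+w)\,e\big(\xi(\pi h+w)\cdot\pi z\big)\,b(h,z),$$
with $w\in G^r$ and $b$ split. Let $\cA(\xi)$ be the class of $\chi$ on $Y$ such that $\chi(\Sigma h+z)$ is a convex combination of $\xi$-atoms. The models are polynomial phases: those of degree at most $r$ for $\cA_r$, and those of degree $r+1$ with a given leading term for $\cA(\xi)$.

All these functions are $1$-bounded. The class $\cA_r$ is closed under products, conjugation and the substitutions $y\mapsto ay+v$. It equals $\cA(0)$ for the zero function on $G^r$, and contains $\cA(0)$ for the zero function on a subset. Replacing $z$ by $h_{r+1}+z$ shows that
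$$\cA(\xi)\subset\cA_{r+1},\qquad\cA_r\subset\cA_{r+1}.$$

If $\chi\in\cA_r$, then \eqref{box} gives
\begin{equation}\label{anti}
|\langle F,\chi\rangle|\leq\|F\|_{U^{r+1}}.
\end{equation}
If $\chi\in\cA_r$ is a function on $V$ and the $f_l$ are $1$-bounded, then for each $j$
\begin{equation}\label{gvn}
\Big|\E_x\chi(x)\prod_{l=1}^kf_l(\phi_l(x))\Big|\leq\|f_j\|_{U^{r+k}}.
\end{equation}
Indeed, for $l\neq j$ choose $\nu_l\in\F_p^d$ with $\phi_l(\nu_l)=0$ and $\phi_j(\nu_l)=1$. Put $x=\Sigma h+(z+\sum_{l\neq j}\nu_ly_l)$ with $y_l\in G$, and expand $\chi$ in split functions. Every factor other than $f_j$ then omits one of the $r+k$ variables, and \eqref{box} applies.

Translates of $\xi$-atoms are $\xi$-atoms. So if $\Psi$ is one, the function $\chi(x)=\E_v\Psi(v,x-\Sigma v)$ lies in $\cA(\xi)$, because $\chi(\Sigma h+z)=\E_v\Psi(h+v,z-\Sigma v)$. It follows that
$$\sup_{\chi\in\cA(\xi)}|\langle F,\chi\rangle|=\sup_{\Psi}\big|\E_{h,z}F(\Sigma h+z)\overline{\Psi(h,z)}\big|,$$
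where $\Psi$ runs over the $\xi$-atoms. We say that $F$ \emph{correlates with} $\xi$ if this quantity is large. Translating $\xi$ does not change it.

\begin{lemma}
Let $r\geq1$, and let $F$ be $1$-bounded on $Y$.
\begin{enumerate}
\item If $Y=G$ and $\|F\|_{U^{r+2}}$ is large, then $F$ correlates with a coherent function on a subset of $G^r$.
\item If $F$ correlates with $\xi:S\to G$, and $\xi-\xi'$ is defined and negligible on $S$, then $F$ correlates with $\xi'$.
\item Let $\xi$ be coherent on a subset of $G^r$, and let $\chi\in\cA(\xi)$. Let $1\leq a\leq k$, let $m\geq1$ be bounded, and put
\begin{equation}\label{op}
\chi'(y)=\chi(ay+v_0)\prod_{l=1}^m\overline{\chi(y+v_l)},\qquad v_l\in Y.
\end{equation}
If $\langle F,\chi'\rangle$ is large, then $F$ correlates with $(a^{r+1}-m)\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{pars1} with $U=U'=\Delta_hF$,
$$\|F\|_{U^{r+2}}^{2^{r+2}}\leq\E_{h\in G^r}\max_\xi|\widehat{\Delta_hF}(\xi)|^2.$$
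Let $\xi(h)$ attain the maximum. Lemma 3 gives a set $S$ on which $\xi$ is coherent and the maximum is large. Now $\Delta_hF(z)$ is $F(\Sigma h+z)$ times a split function. So the large number $\E_h1_S(h)|\widehat{\Delta_hF}(\xi(h))|$ is the inner product of $F(\Sigma h+z)$ with a $\xi$-atom, the phase of the Fourier coefficient being put in $b_0$.

(2) Let $\Psi$ be an atom giving the correlation, with shift $w$. Put $I(h)=|\E_zF(\Sigma h+z)\overline{\Psi(h,z)}|$, so that $\E_hI(h)$ is large. By (N2) and (N3) there is $\theta$ of low rank such that the set
$$\{h:\ \pi h+w\in S,\ \ \xi(\pi h+w)=\xi'(\pi h+w)+\theta(h)\}$$
carries a large proportion of $I$. Put the indicator of this set and a phase depending on $h$ in $b_0$, and put $e(\theta(h)\cdot\pi z)$ in $b_1,\dots,b_r$. This gives the required $\xi'$-atom.

(3) Expand each factor of $\chi'(\Sigma h+z)$ in atoms and use convexity. We find $w_0,\dots,w_m$ such that $F$ correlates with
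$$\zeta(h)=a\,\xi(ah+w_0)-\sum_{l=1}^m\xi(h+w_l),$$
taken on the set where all its terms are defined. By coherence and (N1), $\zeta(h)-(a^{r+1}-m)\xi(h+w_1)$ is negligible there. Now apply (2).
\end{proof}

For a function $\chi$ on $V$ we write
$$\Lambda'(\chi;f_2,\dots,f_k)=\E_x\chi(x)\prod_{j=2}^kf_j(\phi_j(x)).$$
The next lemma treats the case where all the functions have the same degree.

\begin{lemma}Let $r\geq1$, and let $\xi_j$ be coherent on $S_j\subset G^r$ for $1\leq j\leq k$. Let $\chi\in\cA(\xi_1)$ on $V$, and $f_j\in\cA(\xi_j)$ on $G$ for $j\geq2$. If $\Lambda'(\chi;f_2,\dots,f_k)$ is large and $r\geq s(\Phi,i)$, then $\xi_i$ is negligible on $S_i$.
\end{lemma}

\begin{proof}
Put $x=\Sigma h+z$ and expand every function in atoms. One choice of atoms gives a large average. After translating the $\xi_j$ we may assume that their shifts $w$ are zero. Lemma 2 with $u=1$ then gives a large set $E\subset V^r$ such that $\phi_j(E)\subset S_j$ for all $j$, and such that $\sum_j\phi_j^*\xi_j(\phi_jh)$ agrees on $E$ with a function of low rank. In coordinates,
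\begin{equation}\label{rel}
\sum_{j=1}^kc_{jl}\,\xi_j(\phi_jh)=\Theta_l(h)\qquad(h\in E,\ 1\leq l\leq d),
\end{equation}
where each $\Theta_l$ has low rank.

Since $r+1>s(\Phi,i)$, there are $q_\alpha\in\F_p$, indexed by $\alpha=(\alpha_0,\dots,\alpha_r)\in\{1,\dots,d\}^{r+1}$, such that
\begin{equation}\label{sep}
\sum_\alpha q_\alpha\,c_{j\alpha_0}c_{j\alpha_1}\cdots c_{j\alpha_r}=\begin{cases}1&\text{if }j=i,\\0&\text{if }j\neq i.\end{cases}
\end{equation}
Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis of $\F_p^d$. For $y\in G^r$ put
$$h_\alpha(y)=u_\alpha+(\mathbf e_{\alpha_1}y_1,\dots,\mathbf e_{\alpha_r}y_r).$$
If the $u_\alpha\in V^r$ and the $v_j\in G^r$ are uniform and independent, then each $y$ satisfies, with large probability,
$$h_\alpha(y)\in E\ \text{ for all }\alpha,\qquad y+v_j\in S_j\ \text{ for all }j.$$
Fix them so that the set $H$ of such $y$ is large. By coherence, each function
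$$y\longmapsto\xi_j(\phi_jh_\alpha(y))-c_{j\alpha_1}\cdots c_{j\alpha_r}\,\xi_j(y+v_j)$$
is negligible on $H$. Take \eqref{rel} with $l=\alpha_0$ and $h=h_\alpha(y)$, multiply by $q_\alpha$, and sum over $\alpha$. By \eqref{sep}, (N1) and (N2), the function $\xi_i(y+v_i)$ is negligible on $H$.

Thus $\xi_i$ is negligible on the large set $S'=H+v_i$. By coherence it is negligible on $S_i\cap(S'-w)$ for every $w$. Taking $w$ at random and using (N4) completes the proof.
\end{proof}

\subsection{Lowering the degree of the other functions}

We now remove the assumptions on $f_2,\dots,f_k$. These functions may have structure of much higher degree than $\chi$. The operation \eqref{op} with $m=a^D$ cancels a leading term of degree $D$, while it multiplies one of degree $t$ by $a^t-a^D$. This is where the size of $p$ matters.

\begin{lemma}
Let $2\leq t\leq k$, with $t>s(\Phi,1)$ and $s(\Phi)-t<p-1$. Let $\xi$ be coherent on $S\subset G^{t-1}$, let $\chi\in\cA(\xi)$ on $V$, and let $f_2,\dots,f_k$ be $1$-bounded. If $\Lambda'(\chi;f_2,\dots,f_k)$ is large, then $\xi$ is negligible on $S$.
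\end{lemma}

\begin{proof}
For $j\geq2$ we have $\Lambda'=\langle f_j,F_j\rangle$, where $\overline{F_j(y)}$ is the mean of the product of the other factors over $\{x:\phi_j(x)=y\}$. The function $F_j$ is $1$-bounded and does not involve $f_j$. We change the functions one at a time, and $F_j$ always refers to the current tuple. We say that level $D$ is reached when we have a tuple with
$$\Lambda'\text{ large},\qquad\chi\in\cA(\kappa\xi)\text{ for some }\kappa\in\F_p^*,\qquad f_2,\dots,f_k\in\cA_D.$$

Since $\langle F_j,F_j\rangle\geq|\Lambda'|^2$, the average stays large when $F_j$ takes the place of $f_j$. As $\chi\in\cA_t$, inequality \eqref{gvn} with $f_1=1$ shows that $\|F_j\|_{U^{t+k}}$ is large. By Lemma 4(1) we can replace $f_j$ by a member of $\cA_{t+k-1}$ and keep $\Lambda'$ large. Doing this for each $j$, we reach level $t+k-1$.

Suppose that $\Lambda'$ is large and $f_j\in\cA_D$, where $D\geq2$. Then $\|F_j\|_{U^{D+1}}$ is large by \eqref{anti}. By Lemma 4(1) we can replace $f_j$ by a member of $\cA(\xi_j)$, with $\xi_j$ coherent on a subset of $G^{D-1}$. We call this \emph{purifying} $f_j$. We now pass from a level $D>t$ to the level $D-1$.

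\emph{The case $D>s(\Phi)$.} Purify all the $f_j$. We have $\chi\in\cA_t\subset\cA_{D-1}$, so Lemma 5 applies with $r=D-1$ and $\xi_1=0$. Hence every $\xi_j$ is negligible. By Lemma 4(2) with $\xi'=0$, each $f_j$ in turn can be replaced by a member of $\cA_{D-1}$.

\emph{The case $D\leq s(\Phi)$.} Here $0<D-t<p-1$. The polynomial $X^{D-t}-1$ has at most $D-t$ roots in $\F_p$. So there is an integer $a$ with
$$1\leq a\leq D-t+1\leq k,\qquad a^t\not\equiv a^D\pmod p.$$
Let $m=a^D$. Fix $j\geq2$ and purify $f_j$. Choose $v_0,\dots,v_m\in V$ at random. Apply the operation \eqref{op} to $\chi$ with the shifts $v_l$, and to every $f_i$, $i\geq2$, with the shifts $\phi_i(v_l)$. If $B=\chi\prod_{i\geq2}f_i\circ\phi_i$, the new average has expectation
$$\E_{v_0,\dots,v_m}\E_xB(ax+v_0)\prod_{l=1}^m\overline{B(x+v_l)}=\Lambda'\,\overline{\Lambda'}^{\,m}.$$
Fix the $v_l$ so that the new average is large.

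By Lemma 4(3) with $Y=G$ and $r=D-1$, the new $j$-th function can be replaced by a member of $\cA((a^D-m)\xi_j)\subset\cA_{D-1}$. By Lemma 4(3) with $Y=V$ and $r=t-1$, the new $\chi$ can then be replaced by a member of $\cA((a^t-a^D)\kappa\xi)$, and $(a^t-a^D)\kappa\neq0$. Every other function stays in its class, $\cA_D$ or $\cA_{D-1}$, because these classes are closed under \eqref{op}. After doing this for $j=2,\dots,k$ we have reached level $D-1$.

In this way we reach level $t$. Purify all the $f_j$ once more, and apply Lemma 5 with $r=t-1$ and $i=1$. It shows that $\kappa\xi$ is negligible, and hence so is $\xi$.
\end{proof}

\subsection{Proof of Theorem 1.}

If $s=0$, then $\phi_1$ is not in the span of the other forms, and $|\Lambda|\leq|\E f_1|$. If $s\geq k$, the theorem follows from \eqref{gvn} with $\chi=1$ and the monotonicity of the Gowers norms. So let $1\leq s<k$, and assume that $|\Lambda|\geq\delta$.

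\smallskip
\noindent\textbf{The quantity $M_k$ is large.}
For $j\geq2$ write $\Lambda=\langle f_j,F_j\rangle$ as in the proof of Lemma 6. By \eqref{gvn} with $\chi=1$, $r=0$ and $F_j$ in place of $f_j$, the norm $\|F_j\|_{U^k}$ is large. If we replace $f_j$ by
$$y\longmapsto\E_{v_j\in G^k}\prod_{\sigma\in\{0,1\}^k\setminus\{0\}}\cC^{|\sigma|+1}F_j(y+\sigma\cdot v_j),$$
the average becomes $\|F_j\|_{U^k}^{2^k}$, which is large. Do this for $j=2,\dots,k$ in turn. Then substitute $v_j+\phi_jh$ for $v_j$, average over $h\in V^k$, and fix $v_2,\dots,v_k$ by the pigeonhole principle. We find that
$$\E_h\E_x\,g(x)\prod_{\sigma\neq0}B_\sigma(x+\sigma\cdot h),\qquad B_\sigma(x)=\prod_{j\geq2}\cC^{|\sigma|+1}F_j(\phi_j(x)+\sigma\cdot v_j),$$
is large. As $B_\sigma\in\cP$, Cauchy--Schwarz shows that $M_k$ is large.

\smallskip
Now let $s\leq r<k$, and suppose that $M_{r+1}$ is large. We show that $M_r$ is large.

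\smallskip
\noindent\textbf{The two faces share a frequency.}
Take functions $B_\sigma$, $\sigma\in\{0,1\}^{r+1}\setminus\{0\}$, which make $M_{r+1}$ large. For $h\in V^r$ put
$$U_h(x)=g(x)\prod_{\sigma\in\{0,1\}^r\setminus\{0\}}B_{\sigma0}(x+\sigma\cdot h),\qquad U'_h(x)=\prod_{\sigma\in\{0,1\}^r}\overline{B_{\sigma1}(x+\sigma\cdot h)}.$$
Apply \eqref{pars1} in the variable $h_{r+1}$. It gives a large set $S\subset V^r$ and a function $\Xi:S\to V$ such that
\begin{equation}\label{both}
\widehat{U_h}(\Xi(h))\ \text{ and }\ \widehat{U'_h}(\Xi(h))\ \text{ are large for all }h\in S.
\end{equation}

\smallskip
\noindent\textbf{The frequency has low rank.}
We begin with the face that contains $g$. In $\widehat{U_h}(\Xi(h))$ put $x=z-\Sigma h$. Each factor $B_{\sigma0}$ then omits some $h_i$. So $\E_h1_S(h)|\widehat{U_h}(\Xi(h))|$ has the form considered in Lemma 2, with $u=g$.

Let $f=\cC^rf_1$. Then $\Delta_h\cC^rg=(\Delta_{\phi_1h}f)\circ\phi_1$, and the Fourier transform of this function is supported on $\phi_1^*(G)$. Hence Lemma 2 gives $w\in G^r$, a function $\Theta$ of low rank, and a large set of $h\in S$ on which
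$$\Xi(h)=\phi_1^*\eta(h)+\Theta(h),$$
where $\Delta_{\phi_1h+w}f$ has a large Fourier coefficient at $\eta(h)$.

By Parseval's identity each $\Delta_yf$ has at most $\delta^{-C}$ large Fourier coefficients. Choose one of these frequencies at random, when there is one, and call it $\xi(y)$. For some such choice, $\eta(h)=\xi(\phi_1h+w)$ on a large set $E_0$. Let $S_0$ be the set of $y\in G^r$ such that the relative density of $E_0$ in the fibre $\{\phi_1h+w=y\}$ is at least half the density of $E_0$. Then $S_0$ is large, and Lemma 3 gives $S_1\subset S_0$ on which $\xi$ is coherent. The set $E_1=\{h\in E_0:\phi_1h+w\in S_1\}$ is large, and
\begin{equation}\label{shape}
\Xi(h)=\phi_1^*\xi(\phi_1h+w)+\Theta(h)\qquad(h\in E_1).
\end{equation}

We turn to the other face. The function $U_h'(z)$ is $B(\Sigma h+z)$ times a split function, where $B=\overline{B_{1\cdots1}}\in\cP$. By \eqref{both}, $\E_h1_{E_1}(h)|\widehat{U'_h}(\Xi(h))|$ is large. By \eqref{shape} this number is the inner product of $B(\Sigma h+z)$ with an atom for $\xi|_{S_1}$. So $\E\,\chi\overline B$ is large for some $\chi\in\cA(\xi|_{S_1})$.

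With $t=r+1\geq s+1$ we have $t>s(\Phi,1)$ and $s(\Phi)-t<p-1$. Lemma 6 shows that $\xi$ is negligible on $S_1$. By \eqref{shape}, (N2) and (N3), the function $\Xi$ agrees with a function of low rank on a large set $E\subset S$.

\smallskip
\noindent\textbf{Rebuilding a smaller cube.}
By \eqref{box} we can fix $h^1$ so that, for a large set of $h=h^0$, all the points $h^\omega$ lie in $E$. For these $h$ the low rank property gives
$$\sum_\omega(-1)^{|\omega|}\Xi(h^\omega)=0.$$
For each $\omega\neq0$ choose an index $i(\omega)$ with $\omega_{i(\omega)}=1$, and put
$$K_h(x)=U_h(x)\prod_{\omega\neq0}\cC^{|\omega|}U'_{h^\omega}\big(x+h_{i(\omega)}+z_\omega\big).$$
Apply \eqref{pars2} with the frequencies $(-1)^{|\omega|}\Xi(h^\omega)$, and use \eqref{both}. For each of our $h$, the mean of $|\E_xK_h(x)|^2$ over the $z_\omega\in V$ is large. Fix the $z_\omega$ so that $\E_h|\E_xK_h(x)|^2$ is large.

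The point $h^\omega$ does not involve $h_{i(\omega)}$. So the factor of $K_h$ indexed by $\omega$ is a product of fixed members of $\cP$, evaluated at points $x+\sigma\cdot h$ with $\sigma\in\{0,1\}^r$ and $\sigma_{i(\omega)}=1$. None of them is evaluated at the vertex $\sigma=0$. Therefore
$$K_h(x)=g(x)\prod_{\sigma\neq0}B'_\sigma(x+\sigma\cdot h)\qquad\text{with }B'_\sigma\in\cP,$$
and $M_r$ is large.

\smallskip
\noindent\textbf{Conclusion.}
By induction $M_s$ is large. With \eqref{Mr} we have shown that, for all $n$ and all $\delta\leq1/2$,
$$|\Lambda|\geq\delta\quad\Longrightarrow\quad\|f_1\|_{U^{s+1}}\geq\delta^C.$$
Let $0<\lambda<|\Lambda|$, and take $N$ with $\lambda^N\leq1/2$. Apply the implication to the functions $f_j^{\otimes N}$ on $G^N$, with $\delta=\lambda^N$. Both $\Lambda$ and the Gowers norm are multiplicative under tensor products, so $\|f_1\|_{U^{s+1}}\geq\lambda^C$. This proves the theorem with $c=1/C$. \qed

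\medskip
\noindent\textbf{Remarks 1}
\begin{itemize}
\item The case $s=s(\Phi)$ uses only the first case in the proof of Lemma 6. It is a new proof of the main theorem of \cite{Manners}, without the explicit estimate for $c$ given there.
\item The operation \eqref{op} cannot simply be applied to $f_1$. If $f_1$ is a sum of polynomial phases, the product has cross terms whose degree may drop by accident. Parseval's identity selects a single frequency first, and \eqref{op} is applied only to a function with that frequency.
\end{itemize}

\subsection{Proof of Theorem 2.}

Let $L$ bound the coefficients, and choose a prime $p$ between $3dLN$ and $6dLN$. When $N$ is large enough, the forms are a system over $\F_p$ and $p\geq k$. We also have $s(\Phi,1)\leq s$ over $\F_p$, as one sees by reducing an integer polynomial that separates $\phi_1$ from the other forms. Regard $a_j(y)=f_j(T_j^yx)$, $1\leq y\leq p$, as a function on $\F_p$.

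Let $0<\varepsilon\leq1$, $N\geq1/\varepsilon$, $I=[1,N]$ and $J=[1,\lceil\varepsilon N\rceil]$. The function $\psi(y)=\E_{v\in J}1_I(y-v)$ on $\F_p$ satisfies
$$\sum_y|\psi(y)-1_I(y)|\leq4\varepsilon N,\qquad\sum_\xi|\hat\psi(\xi)|\leq\varepsilon^{-1/2}.$$
Replace $1_{I^d}$ by $\psi^{\otimes d}$ and expand in characters. The modulus of the average in Theorem 2 is then at most
$$C\varepsilon+C\varepsilon^{-d/2}\max_{\theta\in\F_p^d}\Big|\E_{m\in\F_p^d}\,e(\theta\cdot m)\prod_ja_j(\phi_j(m))\Big|.$$
If $\theta$ is not in the span of the $\phi_j$, the last average is zero. Otherwise the character can be absorbed by modulating the $a_j$. This does not change $\|a_1\|_{U^{s+1}}$, because $s\geq1$. So Theorem 1 bounds the maximum by $\|a_1\|_{U^{s+1}(\F_p)}^c$.

Q.~Chu and N.~Frantzikinakis \cite[Propositions 3.1 and 3.2]{CF}, extending the estimates of \cite{Assani}, showed that for a.e.\ $x$
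$$\limsup_{p\to\infty}\|a_1\|_{U^{s+1}(\Z/p\Z)}\leq C_s\hk{f_1}_{s+1,T_1}.$$
The upper limit in Theorem 2 is therefore at most $C\varepsilon+C\varepsilon^{-d/2}\hk{f_1}_{s+1,T_1}^c$ for every $\varepsilon$. Optimizing in $\varepsilon$ gives the theorem, with the exponent $2c/(d+2)$. \qed

\subsection{Proof of Theorem 3.}

The example is built from non-classical polynomials in the sense of \cite{TZ}. Define $\tau:\F_p\to\Z/p^2\Z$ by $\tau(y)=\tilde y^{\,p}$, where $\tilde y$ is any integer lift of $y$. The map $\tau$ is multiplicative, $\tau(y)\equiv y\pmod p$, and
\begin{equation}\label{witt}
\tau\Big(\sum_ly_l\Big)=\sum_l\tau(y_l)+pW(y),\qquad W(y)=\frac1p\Big(\big(\sum_ly_l\big)^p-\sum_ly_l^p\Big).
\end{equation}
Here $W$ is a homogeneous integer polynomial of degree $p$.

Let $N=2p-1$ and $d=2N$. We identify a form $\phi$ with its coefficient vector $(c_1,\dots,c_d)\in\F_p^d$, and put
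$$m_l=c_{2l-1}c_{2l},\qquad Q(\phi)=m_1+\dots+m_N,\qquad\rho(\phi)=W(m_1,\dots,m_N).$$

\smallskip
\noindent\textbf{A relation on the quadric.}
We claim that there is a function $\nu:\F_p^d\to\F_p$, supported on $\{Q=0\}$, such that
\begin{equation}\label{nu}
\sum_\phi\nu(\phi)\,\phi^{\otimes(p+1)}=0,\qquad\sum_\phi\nu(\phi)\rho(\phi)\neq0.
\end{equation}
Take $\nu=(1-Q^{p-1})(m_1\cdots m_N)^{p-2}$, which has degree $d(p-1)-2p$. As $d$ is even, the sum over $\F_p^d$ of a polynomial of degree at most $d(p-1)$ is its coefficient of $(c_1\cdots c_d)^{p-1}$. Since $p+1<2p$, this gives the first statement. It also shows that the second sum is minus the coefficient of $m_1\cdots m_N$ in $(\sum m_l)^{p-1}W(m)$. That coefficient is $(2p-1)!/p$, which is prime to $p$.

Among the functions supported on $\{Q=0\}$ that satisfy \eqref{nu}, choose $\nu$ with minimal support $Z$. Every linear relation among the $\phi^{\otimes(p+1)}$, $\phi\in Z$, is then a multiple of $\nu$. Otherwise some nonzero relation $\nu'$ would have $\sum\nu'\rho=0$, and subtracting a multiple of it would shrink the support.

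For $\lambda\in\F_p$, replacing $\phi$ by $\lambda\phi$ multiplies both $\phi^{\otimes(p+1)}$ and $\rho(\phi)$ by $\lambda^2$. So by minimality the forms in $Z$ are nonzero and pairwise independent, and there are at least two of them.

The tensors $\phi^{\otimes(p+2)}$, $\phi\in Z$, are linearly independent. Indeed, suppose that $\nu'$ is a relation among them with $\nu'(\phi')\neq0$. Choose $v$ such that $\phi'(v)\neq0$ while another form of $Z$ vanishes at $v$. Then $\nu'(\phi)\phi(v)$ is a nonzero relation in degree $p+1$ with support smaller than $Z$, which is impossible.

\smallskip
\noindent\textbf{Lifting the relation modulo $p^2$.}
Lift $\nu$ to an integer valued function on $Z$. For $v,w\in\F_p^d$, \eqref{witt} gives
$$\tau(\phi(v))\tau(\phi(w))=\sum_{\alpha,\beta}\tau(c_\alpha c_\beta)\tau(v_\alpha w_\beta)+pR_{v,w}(\phi),$$
where $R_{v,w}$ is a homogeneous polynomial of degree $p+1$ over $\F_p$. By \eqref{nu}, $\sum\nu R_{v,w}=0$. Since $\tau(c_\alpha c_\beta)\equiv c_\alpha^pc_\beta\pmod p$, \eqref{nu} also shows that
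$$\sum_{\phi\in Z}\nu(\phi)\tau(c_\alpha c_\beta)=p\,\Omega_{\alpha\beta}$$
for some symmetric matrix $\Omega$ over $\F_p$. Hence
\begin{equation}\label{lift}
\sum_{\phi\in Z}\nu(\phi)\,\tau(\phi(v))\tau(\phi(w))=p\sum_{\alpha,\beta}\Omega_{\alpha\beta}v_\alpha w_\beta\qquad\text{in }\Z/p^2\Z.
\end{equation}
On $Z$, \eqref{witt} gives $\sum_l\tau(m_l)=-p\rho$. Therefore
$$\sum_l\Omega_{2l-1,2l}=-\sum_\phi\nu(\phi)\rho(\phi)\neq0.$$
The same sum of entries vanishes for each matrix $\phi^{\otimes2}$, $\phi\in Z$. So $\Omega$ is not in the span of these matrices.

\smallskip
\noindent\textbf{The system.}
The matrices $\psi^{\otimes2}$, $\psi\in\F_p^d$, span all symmetric matrices. Choose $\psi_1,\dots,\psi_q$ whose squares are a basis of the symmetric matrices modulo $\operatorname{span}\{\phi^{\otimes2}:\phi\in Z\}$. Then $\Phi=Z\cup\{\psi_1,\dots,\psi_q\}$ is a system. No $\psi_i$ takes part in a relation of degree $2$, and hence none takes part in a relation of higher degree. It follows that $s(\Phi)=p+1$.

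Write $\Omega=\sum_{\phi\in\Phi}\mu(\phi)\phi^{\otimes2}$. Some $\mu(\psi_i)$ is nonzero, and we take this $\psi_i$ as the first form $\phi_1$. Extend $\nu$ by zero, and attach to $\phi\in\Phi$ the function
$$f_\phi(y_1,y_2)=\exp\Big(\frac{2\pi i}{p^2}\big(\nu(\phi)-p\mu(\phi)\big)\tau(y_1)\tau(y_2)\Big)$$
on $G=\F_p^2$. A point $x\in G^d$ is a pair $(v,w)$, and \eqref{lift} says that $\prod_\phi f_\phi(\phi(x))=1$ for all $x$. Thus $\Lambda=1$.

On the other hand $f_1(y)=e(-\mu(\phi_1)y_1y_2)$. All its Fourier coefficients have modulus $1/p$, so $\|f_1\|_{U^2}=p^{-1/2}$. We know that $s(\Phi,1)\leq1$, and $s(\Phi,1)=0$ would give $|\Lambda|\leq|\E f_1|<1$. So $s(\Phi,1)=1$. Taking $n$-th tensor powers of the functions completes the proof. \qed

\medskip
\noindent\textbf{Remark 2}

For $p=2$ there is a short explicit counterexample to \eqref{conj}. Let $Z\subset\F_2^6$ consist of the $35$ nonzero zeros of $Q=c_1c_2+c_3c_4+c_5c_6$. Let $\phi_1=x_1+\dots+x_6$ and $\Phi=Z\cup\{\phi_1\}$. Since $Q(\phi_1)=1$, we have $s(\Phi,1)\leq1$.

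Identify $\F_2$ with $\{0,1\}\subset\Z$. The number of $\phi\in Z$ with $\phi(v)=1$ is $20$ if $Q(v)=1$, and is $16$ or $0$ if $Q(v)=0$. From the identity $2\phi(v)\phi(w)=\phi(v)+\phi(w)-\phi(v+w)$ we get
$$\sum_{\phi\in Z}\phi(v)\phi(w)\equiv2\,\Omega(v,w)\pmod4,\qquad\Omega(v,w)=\sum_{l=1}^3(v_{2l-1}w_{2l}+v_{2l}w_{2l-1}).$$
Modulo $2$ we have $\Omega=\phi_1^{\otimes2}+\sum_{\phi\in Z_0}\phi^{\otimes2}$, where $Z_0\subset Z$ consists of the six coordinate forms and the three forms $\phi_1-x_{2l-1}-x_{2l}$.

Attach $i^{\,y_1y_2}$ to the forms in $Z\setminus Z_0$, attach $i^{-y_1y_2}$ to those in $Z_0$, and attach $(-1)^{y_1y_2}$ to $\phi_1$. The product of these $36$ functions along $\Phi$ is identically one, although the last of them has $U^2$ norm $2^{-1/2}$.

\end{document}
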